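\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{hyperref}
\newcommand*{\D}{{\rm d}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\hH}{\hat{\mathcal{H}}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\TT}{\mathbf{\Theta}}
\newcommand*{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE \bf Exact stability conditions and a no-go theorem\\[4pt] for wormholes in beyond Horndeski theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5pt}

\begin{abstract}
We study linear perturbations with $\ell\geq2$ of static, spherically symmetric solutions in the quadratic beyond Horndeski theory and find necessary and sufficient conditions for their energy to be positive. One of these conditions is new: a background function $\TT$, whose zeros have been regarded as harmless, must not vanish. Each zero carries one ghost mode even if the known no ghost inequalities hold everywhere. We then prove that every static, spherically symmetric wormhole in this theory has perturbations of negative energy in each multipole $\ell\geq 2$. A wormhole that passes all high energy stability tests and has ends into which waves can escape has a growing mode for each $\ell\geq2$, and the growth is exponential for all but finitely many $\ell$.
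\end{abstract}

\section{Introduction}
\label{sec:intro}

Horndeski theory~\cite{Horndeski} and its beyond Horndeski extension~\cite{GLPV} admit many solutions describing compact objects, see Ref.~\cite{KobaRev} for a review. Linear stability is the first test that such a solution has to pass. In Horndeski theory the conditions for the absence of ghosts and radial gradient instabilities were obtained in Refs.~\cite{KMS1,KMS2}, and static, spherically symmetric wormholes fail them~\cite{Rubakov,EvseevMelichev}. Beyond Horndeski terms allow a wormhole to satisfy these inequalities~\cite{Franciolini,MRV1}, and also the inequality that excludes angular gradient instabilities~\cite{MRV2}.

Mironov and Volkova~\cite{MV} extended the analysis to low energy modes of an arbitrary static, spherically symmetric background in the quadratic beyond Horndeski theory. They require the energy density in a particular set of variables to be positive at each point, and they note that this is not a necessary condition. The known wormholes do not meet their requirements, so the existence of a fully stable wormhole was left open. Later work has extended the local, high energy conditions to the quintic theory~\cite{Boonserm} and to time-dependent backgrounds~\cite{Kiselev}. There is now a no-go theorem for regular black holes~\cite{Peng}, but it does not apply to wormholes, which are still described there as solutions that beyond Horndeski terms can stabilize.

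In this paper we replace the conditions of Ref.~\cite{MV} by necessary and sufficient ones and answer the wormhole question in the negative. The reduction of the parity even action in Refs.~\cite{MRV2,MV} involves division by a background function $\TT$. Ref.~\cite{MRV2} showed that perturbations are regular where $\TT=0$, and we confirm this. However, the reduction also discards a total derivative that is singular at these points. We use a form of the action that contains no division by $\TT$, and we obtain the following results.
\begin{itemize}
\item When the usual no ghost inequalities hold, the number of ghost modes in a given spherical harmonic equals the number of zeros of $\TT$ (Theorem~\ref{th:ghost}). Together with the classical Jacobi test, this gives an exact criterion for positive energy (Theorem~\ref{th:criterion}).
\item For every wormhole and every $\ell\geq2$ the potential energy takes negative values. So does the kinetic energy, unless the kinetic matrix is degenerate everywhere (Theorem~\ref{th:nogo}).
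\item Under explicit asymptotic assumptions, the ghost gives rise to a normalizable growing mode (Theorem~\ref{th:growth}).
\end{itemize}
Related effects are known in other settings. For wormholes supported by a phantom field, a master equation that is singular at the throat hides an unstable radial mode~\cite{GGS,BIK}. An isolated ghost also occurs in some brane models, where it is the radion~\cite{PRZ}. Our construction of the growing mode follows the idea of Pontryagin's theorem on spaces with an indefinite metric~\cite{Pontryagin}.

Sec.~\ref{sec:setup} describes the background. Sec.~\ref{sec:linearized} contains the regular action and the exact stability conditions. Wormholes are treated in Sec.~\ref{sec:wormholes}, and Sec.~\ref{sec:conclusion} discusses the scope of the results. The action is derived in Appendix A, and Theorem~\ref{th:growth} is proved in Appendix B.

\section{Static background in beyond Horndeski theory}
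\label{sec:setup}

The action of the theory is\footnote{The coefficient of $G_{4X}$ is the standard one. It is the normalization to which the perturbation coefficients of Refs.~\cite{MRV2,MV} correspond.}
\begin{multline}
\label{eq:lagrangian}
S=\int\D^4x\sqrt{-g}\,\Big(F+G_4R+(G_{4X}-2XF_4)\left[(\Box\pi)^2-\pi_{;\mu\nu}\pi^{;\mu\nu}\right]\\
-2F_4\left[\pi^{,\mu}\pi_{;\mu\nu}\pi^{,\nu}\Box\pi-\pi^{,\mu}\pi_{;\mu\lambda}\pi^{;\nu\lambda}\pi_{,\nu}\right]\Big),
\end{multline}
where $F$, $G_4$ and $F_4$ are functions of the scalar field $\pi$ and of $X=-\frac12\pi_{,\mu}\pi^{,\mu}$. We take a smooth solution with $\pi=\pi(r)$ and
\begin{equation}
\label{eq:metric}
g_{\mu\nu}\D x^\mu\D x^\nu=-A(r)\,\D t^2+\frac{\D r^2}{B(r)}+J^2(r)\,\D\Omega^2
\end{equation}
on an open interval of $r$, where $A,B,J>0$ and $\pi'\neq0$. A prime denotes $\D/\D r$.

We need the following functions of $\pi$ and $X$:
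\begin{equation}
\begin{gathered}
\cF=2G_4,\qquad \cH=2\left(G_4-2XG_{4X}+4X^2F_4\right),\qquad \hH=\cH-8X^2F_4=\cF-2X\cF_X,\\
\cF_*=\cF+2X\cF_X,\qquad \cH_*=\cH+2X\cH_X .
\end{gathered}
\end{equation}
On the background we set
\begin{equation}
\label{eq:PhiUps}
\Delta=\frac{A'}{A}-\frac{2J'}{J},\qquad
\Phi=2\cH_*JJ'+J^2\cF_{*\pi}\pi',\qquad
\Upsilon=\cH_*\Big(\frac{A'}{A}+\frac{2J'}{J}\Big)+2\cF_{*\pi}\pi'.
\end{equation}
In the notation of Ref.~\cite{MV}, $\Phi=2\cH JJ'+\Xi\pi'$ and $\Upsilon=\cH(A'/A+2J'/J)+\Gamma\pi'$. We also use the radial gradient coefficient $\cN$ of that paper, which can be defined by eq.~\eqref{eq:c6} below.

One combination of the background equations reads (see Appendix A)
\begin{equation}
\label{eq:s}
s'=\cF\sqrt{\frac AB},\qquad\text{where}\qquad s\equiv-\frac12\sqrt{AB}\,J^2\cH\Delta .
\end{equation}
This identity is known~\cite{Franciolini,Peng}. For $\cF>0$ it allows us to use $s$ as the radial coordinate. A subscript $s$ will denote $\partial/\partial s$.

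\section{Linearized action in a regular form}
\label{sec:linearized}

We decompose the perturbations in spherical harmonics and by parity~\cite{RW}, take $\ell\geq2$, and write
\begin{equation}
L=\ell(\ell+1),\qquad \lambda=L-2 .
\end{equation}
As in Ref.~\cite{MV}, stability means positivity of energy. More precisely, we require the conserved energy of the quadratic action to be positive for all non-zero, smooth, compactly supported data that satisfy the constraints, with the gauge completely fixed.

\subsection{Parity odd sector}
\label{sec:odd}

This sector requires nothing new. In terms of the Regge--Wheeler amplitudes $h_0$ and $h_1$, its action is a positive multiple of~\cite{KMS1,MRV1}
\begin{equation}
\int\D t\,\D r\left[\sqrt{\frac BA}\,\cH\Big(\dot h_1-h_0'+\frac{2J'}{J}h_0\Big)^2+\frac{\lambda\cF}{\sqrt{AB}J^2}\,h_0^2-\frac{\lambda\sqrt{AB}\,\cH}{J^2}\,h_1^2\right].
\end{equation}
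Stability of the high energy modes requires
\begin{equation}
\label{eq:odd}
\cF>0,\qquad \cH>0 .
\end{equation}
Once the $h_0$ constraint is imposed, the energy is the integral of the same three terms with the sign of the last one reversed. Hence eq.~\eqref{eq:odd} is also sufficient, and no separate condition on tachyons is needed, in agreement with Refs.~\cite{Ganguly,TMM}. We assume eq.~\eqref{eq:odd} from now on.

\subsection{Parity even sector}
\label{sec:even}

In the Regge--Wheeler--unitary gauge $\delta\pi=h_{ta}=0$, and
\begin{equation}
h_{tt}=AH_0Y,\quad h_{tr}=H_1Y,\quad h_{rr}=\frac{H_2}{B}Y,\quad h_{ra}=\alpha\,\partial_aY,\quad h_{ab}=Kg_{ab}Y,
\end{equation}
where $Y$ is a spherical harmonic and $g_{ab}$ is the angular part of the metric~\eqref{eq:metric}. This gauge is complete, so it may be imposed in the action~\cite{MST}. We trade $\alpha$, $K$ and $H_2$ for $y=(u,w,n)$, where
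\begin{equation}
\label{eq:variables}
u=J\sqrt B\left[\cH\left(L\alpha+J^2K'\right)-\tfrac12\Phi H_2\right],\qquad w=\frac{JK}{2\sqrt A},\qquad n=\frac{H_2}{2}.
\end{equation}
This change of variables is invertible at every point. The field $H_1$ is auxiliary, and $H_0$ imposes the constraint
\begin{equation}
\label{eq:constraint}
u_s=\lambda w+\vt n,\qquad \vt=Lb-2sh .
\end{equation}
We show in Appendix A that the action becomes
\begin{subequations}
\label{eq:action}
\begin{align}
S^{(2)}_{even}&=\frac2L\int\D t\,\big(T[\dot y]-W[y]\big),\\
\label{eq:T}
T[y]&=\int\D s\left(\lambda w^2+2h\,un\right),\\
\label{eq:W}
W[y]&=\int\D s\left[\lambda P(w_s-hn)^2+L\mu\, n^2+\Big(L\gamma-\frac{2h}{\rho}\Big)un+V_0w^2-\frac{2\lambda s\,uw+u^2}{2P\rho^2}\right].
\end{align}
\end{subequations}
The coefficients are
\begin{equation}
\label{eq:coefficients}
\begin{gathered}
P=\cF\cH A^2,\qquad \rho=\frac{J^2}{A},\qquad h=\frac{\sqrt B\,\Phi}{2JA\cF\cH},\qquad b=\frac{J\hH}{\sqrt A\,\cF},\qquad \gamma=\frac{\sqrt B\,\Upsilon}{2J\cF\cH},\\
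\mu=\frac{B\cN}{4J^2\cF\cH^2},\qquad V_0=\lambda\Big(\frac{\lambda+1}{\rho}-\frac{s^2}{P\rho^2}\Big).
\end{gathered}
\end{equation}
All of them are smooth, and eq.~\eqref{eq:s} gives $\rho_s=2s/P$.

Let $\cD$ be the space of smooth, compactly supported $y$ that obey eq.~\eqref{eq:constraint}. The functions $u$ and $n$ may be chosen freely, and they determine $w$. The energy is $\frac2L(T[\dot y]+W[y])$, so stability means that both $T$ and $W$ are positive definite on $\cD$.

To compare with Ref.~\cite{MV}, note that
\begin{equation}
\TT=2LJ\hH+BJ\Delta\Phi=2\sqrt A\,\cF\,\vt .
\end{equation}
The functions $\xi=J^2\cH\hH/\Phi$ and $\mathcal P_1=\sqrt{B/A}\,(\sqrt{A/B}\,\xi)'$ used there satisfy $b/h=2\sqrt{A/B}\,\xi$ and
\begin{equation}
\label{eq:kappa}
\kappa\equiv hb_s-bh_s-h^2=h^2\,\frac{2\mathcal P_1-\cF}{\cF}.
\end{equation}
Thus $\kappa$ and $\mu$ are positive multiples of the determinants of the kinetic matrix $\mathcal K$ and the gradient matrix $\mathcal G$ of Ref.~\cite{MV}. The known conditions for the absence of ghosts and radial gradient instabilities are $\kappa>0$ and $\mu>0$. We will often use the identity
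\begin{equation}
\label{eq:wronskian}
h\vt_s-\vt h_s=L\kappa+\lambda h^2 .
\end{equation}

\subsubsection{Kinetic energy: exact no ghost condition}
\label{sec:T}

Where $\vt\neq0$, define
\begin{equation}
f=-\frac h\vt,\qquad k=\frac{L\kappa}{\vt^2},\qquad \Psi=w+fu .
\end{equation}
In such a region $\Psi$ and $u$ are unconstrained variables. Eq.~\eqref{eq:wronskian} says that $f_s=\lambda f^2+k$, and the constraint then gives
\begin{equation}
\label{eq:Tsquares}
\lambda w^2+2h\,un=\lambda\Psi^2+ku^2-(fu^2)_s .
\end{equation}
Dropping the last term leads to the usual condition $\kappa>0$. This step is not allowed if $f$ has a pole.

\begin{theorem}
\label{th:ghost}
Suppose that $\kappa$ vanishes nowhere. Then $T$ is positive definite on $\cD$ if and only if $\kappa>0$ and $\TT$ has no zeros. If $\kappa>0$ and $\TT$ has $N$ zeros, the largest dimension of a subspace of $\cD$ on which $T$ is negative definite is $N$.
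\end{theorem}

\begin{proof}
Let $\vt(s_0)=0$. Then $h(s_0)\neq0$ by eq.~\eqref{eq:wronskian}. Fix a function $u$ that equals $1$ near $s_0$ and is supported in any chosen neighbourhood of $s_0$. Put
\begin{equation}
n=-\frac{C}{h(s_0)\,\epsilon}\,\varphi\Big(\frac{s-s_0}{\epsilon}\Big),
\end{equation}
where $\varphi$ is a smooth bump with unit integral. As $\epsilon\to0$, the product $\vt n$ stays bounded and its support shrinks to a point. Hence $w\to u_s/\lambda$ in $L^2$, and
\begin{equation}
T\to\frac1\lambda\int u_s^2\,\D s-2C .
\end{equation}
This is negative for large $C$. Different zeros give perturbations with disjoint supports, so $N$ zeros give an $N$-dimensional negative subspace.

If $\vt$ has no zeros, then $T=\int(\lambda\Psi^2+ku^2)\,\D s$, which is positive definite precisely when $\kappa>0$.

Finally, let $\kappa>0$. The zeros of $\vt$ are then simple by eq.~\eqref{eq:wronskian}. If $u$ vanishes at all of them, $fu^2$ is smooth, and eq.~\eqref{eq:Tsquares} gives $T\geq0$. These are $N$ linear conditions, so no negative subspace has dimension larger than $N$.
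\end{proof}

For a background with an asymptotic region, the condition can be solved for all multipoles at once. Suppose that $\kappa>0$ and that $s\to+\infty$ at the outer boundary. If $\vt$ has no zeros, then $f$ is smooth and $f_s>\lambda f^2$. A solution of this inequality that is non-negative at one point blows up at a finite $s$. Therefore $f<0$, that is, $h\neq0$ and $Lb/h>2s$. The converse is immediate.

The last inequality holds for all $\ell\geq2$ if and only if $b/h\geq0$ and $3b/h>s$. Since $b/h$ is strictly increasing on an open interval, $b/h\geq0$ implies $b/h>0$. Hence a background with $\kappa>0$ is free of ghosts for all $\ell\geq2$ if and only if, at every point,
\begin{equation}
\label{eq:noghost}
\Phi\neq0,\qquad \xi>\max\left\{0,\ \frac{BJ^2\cH}{12}\Big(\frac{2J'}{J}-\frac{A'}{A}\Big)\right\}.
\end{equation}
In particular, $\xi$ must not cross zero. Such a crossing is the mechanism by which Refs.~\cite{Franciolini,MRV1,MRV2} evade the Horndeski no-go theorem.

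\subsubsection{Potential energy: no gradient instabilities and no tachyons}
\label{sec:W}

Where $\vt\neq0$, set $\sigma=(L\gamma-2h/\rho)/\vt$. By the constraint, the integrand of $W$ equals
\begin{equation}
\label{eq:Wsquares}
\lambda P\left(\Psi_s-\lambda f\Psi-ku\right)^2+\frac{L\mu}{\vt^2}\left(u_s+\lambda fu-\lambda\Psi\right)^2+V+\frac12(\sigma u^2)_s ,
\end{equation}
where
\begin{equation}
\label{eq:V}
V=V_0w^2-\lambda\Big(\sigma+\frac{s}{P\rho^2}\Big)uw-\frac12\Big(\sigma_s+\frac1{P\rho^2}\Big)u^2 .
\end{equation}
Call two distinct radii \emph{conjugate} if some non-zero static solution of the linearized equations has $u=w=0$ at both.

\begin{theorem}
\label{th:criterion}
Suppose that $\kappa$ and $\mu$ vanish nowhere. The parity even perturbations with a given $\ell\geq2$ have positive energy if and only if
\begin{subequations}
\begin{align}
\text{No ghosts:}\quad&\kappa>0\ \text{ and }\ \TT\neq0\ \text{ everywhere},\\
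\text{No radial gradient instabilities:}\quad&\cN>0\ \text{ everywhere},\\
\text{No tachyons:}\quad&\text{there is no pair of conjugate radii}.
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
The first line is Theorem~\ref{th:ghost}. When it holds, eq.~\eqref{eq:Wsquares} presents $W$ as a regular quadratic functional of $(\Psi,u)$, with leading matrix ${\rm diag}(\lambda P,L\mu/\vt^2)$. If $\mu<0$, a rapidly oscillating $u$ with $\Psi=0$ makes $W$ negative.

If $\mu>0$, we use Jacobi's theorem~\cite{Coppel}. Consider a quadratic functional with a positive definite leading matrix, acting on vector functions that vanish at the ends of a compact interval. The theorem states that the functional is positive definite if the interval contains no conjugate pair, and that it takes negative values if the interior contains one. Applying it to all compact subintervals proves the claim.
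\end{proof}

The Jacobi test is closely related to the matrix $S$-deformation method~\cite{KimuraTanaka}. When the first two conditions hold, a simple sufficient condition for the third is $V\geq0$. The form $V$ is positive definite if and only if $V_0>0$ and
\begin{equation}
\label{eq:AL}
\cA_L\equiv-\sigma_s-\frac{1}{P\rho^2}-\frac{\lambda^2}{2V_0}\Big(\sigma+\frac{s}{P\rho^2}\Big)^2>0 .
\end{equation}

Two limits provide checks. First, as $L\to\infty$ we have $\sigma\to\gamma/b$ and $\cA_L\to\cA$, where
\begin{equation}
\label{eq:angular}
b^2\cA=\gamma b_s-b\gamma_s-\frac{b^2}{P\rho^2}-\frac\rho2\Big(\gamma+\frac{sb}{P\rho^2}\Big)^2 .
\end{equation}
In the notation of Ref.~\cite{MV}, $\gamma/b=\sqrt{B/A}\,\mathcal P_4/(2J^3)$, and $b^2\cA$ is a positive multiple of $\det\mathcal M^{(\ell^2)}$. So $b^2\cA>0$ is the known condition for the absence of angular gradient instabilities.

Second, for the Schwarzschild solution of General Relativity (GR), with $\cF=\cH=1$, we have $\kappa=\mu=0$ and
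\begin{equation}
\label{eq:Schw}
s=r-3M,\quad \frac bh=r,\quad \frac\gamma h=\frac{r-M}{r^3},\quad f=-\frac1{\lambda r+6M},\quad \sigma=\frac{\lambda r-(\lambda-2)M}{r^3(\lambda r+6M)} .
\end{equation}
Substitution in eq.~\eqref{eq:V} gives $V=V_0\Psi^2$ for every $L$. Thus $u$ drops out of the action, as it must, and $\sqrt A\,\Psi$ is proportional to the Zerilli variable~\cite{Zerilli}.

\section{No-go theorem for wormholes}
\label{sec:wormholes}

By a wormhole we mean a solution defined for all real $r$, with $A$, $B$, $\cF$ and $\cH$ bounded between positive constants. This includes every horizonless wormhole with two asymptotically flat ends on which $\cF$ and $\cH$ have finite positive limits. By eq.~\eqref{eq:s}, the coordinate $s$ covers the real line. Since $\rho_s=2s/P$, the ratio $\rho/(1+s^2)$ is bounded between positive constants.

Below, $\chi$ is a smooth function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and $\chi_\Lambda(s)=\chi(s/\Lambda)$.

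\subsection{Negative energy}

The constraint~\eqref{eq:constraint} always has the solution $u={\rm const}$, $w=n=0$. When there are two infinite ends, this solution can be cut off at an arbitrarily small cost in energy. This gives a no-go theorem with no assumption on $\kappa$, $\mu$ or the zeros of $\TT$.

\begin{theorem}
\label{th:nogo}
For every wormhole in the theory~\eqref{eq:lagrangian} and every $\ell\geq2$:
\begin{enumerate}
\item[(i)] $T$ takes negative values on $\cD$, unless $\Phi\equiv0$, in which case $\det\mathcal K\equiv0$;
\item[(ii)] $W$ takes negative values on $\cD$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\Phi\equiv0$, then $h\equiv0$ and $\kappa\equiv0$. Otherwise choose a smooth, compactly supported $n$ with $\int hn\,\D s=1$, and let $u_*(s)=\int_{-\infty}^s\vt n\,\D s$, which is a bounded function. Take $\Lambda$ so large that $\chi_\Lambda=1$ on the support of $n$. The constraint is solved by
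\begin{equation}
u=(u_*-C)\chi_\Lambda,\qquad w=\frac1\lambda(u_*-C)\,\partial_s\chi_\Lambda .
\end{equation}
For fixed $C$ this gives
\begin{equation}
T=2\int h\,u_*n\,\D s-2C+O(\Lambda^{-1}).
\end{equation}
Taking first $C$ and then $\Lambda$ large makes $T$ negative.

(ii) Take $n=0$, $u=\chi_\Lambda$ and $w=\partial_s\chi_\Lambda/\lambda$. Every term of eq.~\eqref{eq:W} that contains $w$ is $O(\Lambda^{-4})$ and is supported in $\Lambda\leq|s|\leq2\Lambda$. Therefore
\begin{equation}
\lim_{\Lambda\to\infty}W=-\int_{-\infty}^{\infty}\frac{\D s}{2P\rho^2}<0 . \qedhere
\end{equation}
\end{proof}

Part (i) uses only the divergence of $\int\cF\sqrt{A/B}\,\D r$ at both ends. Neither the derivation of eq.~\eqref{eq:action} nor the proof divides by $\pi'$. Perturbations with $\delta\pi=0$ are admissible on any background, so Theorem~\ref{th:nogo} also holds for non-monotonic scalar profiles.

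\subsection{Growing modes}

An isolated ghost could oscillate without growing if it had no way to exchange energy with ordinary waves. We now show that this does not happen when waves can escape to infinity.

All $O(\cdot)$ estimates in this subsection refer to $|s|\to\infty$ and are assumed to remain valid when differentiated. We call an end \emph{radiative} if $h\neq0$ on it, $\mu/\kappa=c+O(s^{-1})$ with a constant $c>0$, and one of the following holds.
\begin{itemize}
\item[(a)] $P=P_\infty+O(s^{-1})$, $\ b/h=as+O(1)$ with $a>1$, and $\gamma/h=O(s^{-2})$. In this case we set $\nu=1$.
\item[(b)] As functions of $s$, the quantities $P$, $\rho$, $b/h$ and $\gamma/h$ differ from their Schwarzschild values by factors $1+O(s^{-2})$, and $\kappa/h^2=\kappa_\infty s^{-2}(1+O(s^{-1}))$ with $\kappa_\infty>0$. In this case we set $\nu=2$.
\end{itemize}
The ratio $\mu/\kappa$ is $A^2\cF^2$ times the squared radial speed of the scalar mode. In case (a) gravity remains modified at infinity. Case (b) includes GR with a canonical massless scalar field of non-zero charge.

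On a radiative end $\vt\neq0$ at large $|s|$. We call $y$ \emph{normalizable} if $\int(\lambda|\Psi|^2+k|u|^2)\,\D s$ converges at both ends.

\begin{theorem}
\label{th:growth}
Consider a wormhole with radiative ends, on which $\kappa>0$ and $\mu>0$ everywhere.
\begin{enumerate}
\item[(i)] For every $\ell\geq2$ there is a smooth, normalizable $y\neq0$ such that either $e^{-i\omega t}y$ with ${\rm Im}\,\omega>0$, or $t\,y$, solves the linearized equations.
\item[(ii)] Suppose also that $b^2\cA>0$ everywhere, and that $s^{2\nu+2}\cA$ is bounded below by a positive constant on each end. Then the growth is exponential for all sufficiently large $\ell$.
\end{enumerate}
\end{theorem}

The hypothesis of part (ii) says that there are no angular gradient instabilities and that the angular speeds do not vanish at infinity. The proof is given in Appendix B. It first shows that the negative direction of $T$ forces the existence of a normalizable mode. Such a mode cannot have $\omega^2>0$, because waves with a real non-zero frequency do not decay on a radiative end.

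\subsection{An explicit example}
\label{sec:example}

Take $B=1$ and $\pi=r$, so that $X=-1/2$. Define $r$ by $\D r=\D s/\sqrt{\cF}$, and prescribe along the solution
\begin{equation}
\begin{gathered}
\cF=\cH=1+\frac12\arctan s+\frac{s}{3(1+s^2)},\qquad \hH=\frac{2s}{3(1+s^2)},\qquad \cH_*=0,\\
A=\frac1\cF,\qquad J^2=\frac{1+s^2}{\cF}.
\end{gathered}
\end{equation}
The metric has two asymptotically flat ends and satisfies eq.~\eqref{eq:s}.

We reconstruct the Lagrangian as in Refs.~\cite{MRV1,MRV2}, taking $G_4$ and $F_4$ linear in $X$ and $F$ quadratic in $X$. The values of $\cF$ and $\hH$ fix $G_4$ and $G_{4X}$ at $X=-1/2$. The values of $\cH$ and $\cH_*$ fix $F_4$ and $F_{4X}$. The two remaining metric equations are algebraic in $F$ and $F_X$ and fix them, see eq.~\eqref{eq:L0}. The scalar equation then follows from the Bianchi identity. Finally, we choose $F_{XX}$ so that $\mu=\kappa$.

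Here $\cF_*=2\cF-\hH=2+\arctan s$, and eqs.~\eqref{eq:PhiUps} and~\eqref{eq:coefficients} give
\begin{equation}
P=1,\quad \rho=1+s^2,\quad h=\frac1{2\cF\sqrt\rho},\quad \frac bh=\frac{4s}{3},\quad \frac\gamma h=\frac2\rho,\quad \kappa=\mu=\frac{h^2}{3}.
\end{equation}
Both radial speeds equal $1$, both ends are of type (a), and $\vt$ vanishes only at $s=0$. Moreover, $\sigma=g/(s\rho)$, where $g=3(L-1)/(2L-3)$ lies between $3/2$ and $5/3$. Writing $\tau=s^2/\rho<1$ and using $V_0\geq\lambda^2/\rho$, we find
\begin{equation}
s^2\rho\,\cA_L\geq g(1+2\tau)-\tau-\frac{(g+\tau)^2}{2}=g-\frac{g^2}{2}+\tau\Big(g-1-\frac\tau2\Big)\geq\frac5{18}.
\end{equation}
Thus all the high energy stability conditions hold. For every $\ell\geq2$, the densities~\eqref{eq:Tsquares} and~\eqref{eq:Wsquares} are even positive definite at all $s\neq0$ once the total derivatives are dropped. Nevertheless, Theorem~\ref{th:nogo}(ii) and the Lemma of Appendix B with $N=1$ exclude normalizable static modes. By Theorem~\ref{th:growth}(i), this wormhole has an exponentially growing mode for every $\ell\geq2$.

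\section{Conclusion}
\label{sec:conclusion}

We have found necessary and sufficient conditions for perturbations with $\ell\geq2$ to have positive energy on a non-degenerate static, spherically symmetric background in the quadratic beyond Horndeski theory. The inequality $2\mathcal P_1-\cF>0$ does not by itself exclude ghosts. One must also require $\TT\neq0$, which for an asymptotically flat solution is the explicit bound~\eqref{eq:noghost}. The conditions for subluminal propagation given in Ref.~\cite{MV} are unaffected.

No wormhole has positive energy. The beyond Horndeski term can make the local kinetic matrix positive, but at least one ghost remains in each harmonic with $\ell\geq2$. Our proofs treat $\Phi$, $\Upsilon$, $\hH$ and $\cN$ as arbitrary functions, so they also cover the effective action used for wormholes in Ref.~\cite{Franciolini} (see Appendix A).

Theorem~\ref{th:growth} does not estimate the growth rate, and it allows the growth to be only linear for finitely many multipoles. It also does not cover ends on which the scalar field is massive, although Theorem~\ref{th:nogo} does. We have not considered $\ell=0,1$, which have to be checked separately before a solution is declared stable. Theories with terms cubic in $\pi_{;\mu\nu}$, additional matter fields, time-dependent scalar profiles and rotating wormholes lie outside our assumptions.

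\section*{Appendix A}

Here we derive eqs.~\eqref{eq:s}, \eqref{eq:constraint} and~\eqref{eq:action}.

\paragraph{Background.}
Put $\mathsf a=\sqrt A$ and $\mathsf N=1/\sqrt B$. Up to a total derivative and the factor from the angular integration, the Lagrangian for the ansatz~\eqref{eq:metric} is
\begin{equation}
\label{eq:L0}
\mathcal L_0=\mathsf N\mathsf aJ^2F+\frac{\cF_\pi\pi'}{\mathsf N}(\mathsf aJ^2)'+\frac{\cH}{\mathsf N}\left(2\mathsf a'JJ'+\mathsf aJ'^2\right)+\mathsf N\mathsf a\cF .
\end{equation}
The variation $\delta\mathsf a=2\epsilon\mathsf a$, $\delta J=-\epsilon J$ preserves $\mathsf aJ^2$ and gives $\delta\mathcal L_0=2s\epsilon'+2\mathsf N\mathsf a\cF\epsilon$. This proves eq.~\eqref{eq:s}.

\paragraph{Unreduced action.}
We start from the quadratic action of Refs.~\cite{MRV2,MV}, namely eq.~(10) and Appendix A of Ref.~\cite{MV}, in our gauge. With $e=L\alpha+J^2K'$, its terms combine into $\int\D t\,\D r\,(H_0\,\mathcal C+\mathcal L_{kin}-\mathcal U)$, where
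\begin{subequations}
\label{eq:unreduced}
\begin{align}
\mathcal C&=\frac{\sqrt A}{J}\big(J\sqrt B\,\cH e\big)'-\frac12\big(\sqrt{AB}\,\Phi H_2\big)'-\frac12\sqrt{\frac AB}\big(L\hH H_2+\lambda\cF K\big),\\
\mathcal L_{kin}&=\sqrt{\frac BA}\left\{\frac{L\cH}{2}(H_1-\dot\alpha)^2+H_1\left[\Phi\dot H_2-J^2\cH\big(2\dot K'-\Delta\dot K\big)\right]\right\}\nonumber\\
&\quad-\frac{J^2}{\sqrt{AB}}\Big(\hH\dot H_2\dot K+\frac{\cF}{2}\dot K^2\Big),\\
\mathcal U&=\frac{\sqrt{AB}\,\cH}{2J^2}\big(L\lambda\alpha^2-e^2\big)+\frac{\sqrt{AB}}{2}\Upsilon eH_2-c_6H_2^2-\frac\lambda2\sqrt{\frac AB}\,\hH H_2K .
\end{align}
\end{subequations}
In this normalization the quadratic action is twice the second order term in the expansion of $S$, and
\begin{equation}
\label{eq:c6}
c_6=\frac{\mathsf N^2}{4}\frac{\partial^2\mathcal L_0}{\partial\mathsf N^2}=\sqrt{AB}\left(\frac{\Upsilon\Phi}{4\cH}-\frac{\Phi^2}{8J^2\cH}-\frac{\cN}{8J^2\cH^2}\right).
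\end{equation}

We have rederived one coefficient, the $\ell$-independent part $c_{12}$ of the $H_2K$ term in the Lagrangian. Under a constant rescaling $J^2\to(1+K)J^2$, all terms of $\partial\mathcal L_0/\partial\mathsf N$ scale as $J^2$ except the last, which equals $\mathsf a\hH$. Since $\partial\mathcal L_0/\partial\mathsf N=0$ on the background, its variation is $-\mathsf a\hH K$. With $\delta\mathsf N=\mathsf NH_2/2$ this gives $c_{12}=-\sqrt{A/B}\,\hH$. We use this value in place of the expression printed in Ref.~\cite{MV}, which agrees with it in vacuum GR but not in general. Theorems~\ref{th:ghost} and~\ref{th:nogo} do not involve $c_{12}$.

\paragraph{Constraint.}
In terms of $u$, the equation $\mathcal C=0$ reads
\begin{equation}
\sqrt B\,u'=\tfrac12\lambda J\cF K+\tfrac14\TT H_2 ,
\end{equation}
which is eq.~\eqref{eq:constraint}.

\paragraph{Kinetic terms.}
Let $q=(u+2sw)/(J\sqrt B)$ and $v=w_s-hn$. The definitions~\eqref{eq:variables} give
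\begin{equation}
\label{eq:alpha}
L\cH\alpha=q-\frac{2P\rho}{J\sqrt B}\,v .
\end{equation}
The term of $\mathcal L_{kin}$ linear in $H_1$ is $\sqrt{B/A}\,H_1(L\cH\dot\alpha-2\dot q)$. Hence $H_1=2\dot q/(L\cH)-\dot\alpha$, and the expression in braces becomes $2\dot q(L\cH\dot\alpha-\dot q)/(L\cH)$. Therefore
\begin{equation}
\mathcal L_{kin}\,\D r=\frac2L\left[2(\dot u+2s\dot w)(h\dot n-\dot w_s)-2Lb\,\dot n\dot w-L\dot w^2\right]\D s .
\end{equation}
Integration by parts replaces $-2\dot u\dot w_s$ by $2\dot w(\lambda\dot w+\vt\dot n)$, and $-4s\dot w\dot w_s$ by $2\dot w^2$. The terms with $\dot n\dot w$ cancel, and the bracket becomes $\lambda\dot w^2+2h\dot u\dot n$. This is eq.~\eqref{eq:T}.

\paragraph{Potential terms.}
Substituting $\cH e=u/(J\sqrt B)+\Phi n$ and eqs.~\eqref{eq:c6} and~\eqref{eq:alpha}, we obtain
\begin{equation}
\mathcal U\,\D r=\frac2L\left[\frac{\lambda(u+2sw-2P\rho v)^2-Lu^2}{4P\rho^2}+L\Big(\gamma-\frac h\rho\Big)un+L\mu n^2-\frac{\lambda Lb}{\rho}\,wn\right]\D s .
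\end{equation}
We add to the bracket $\lambda$ times the total derivative
\begin{equation}
\Big(\frac{uw+sw^2}{\rho}\Big)_s=\frac{(\lambda+1)w^2+Lb\,wn+h\,un+(u+2sw)v}{\rho}-\frac{2s(uw+sw^2)}{P\rho^2}.
\end{equation}
The result is eq.~\eqref{eq:W}. Every total derivative used in this appendix has smooth coefficients.

A smooth solution $y$ of the reduced equations gives a smooth metric perturbation. Indeed, $K$, $H_2$, $\alpha$ and $H_1$ are given above. The field $H_0$ is found by varying the unreduced action with respect to $w$ at fixed $u$ and $n$. It enters that equation algebraically, with a coefficient that vanishes nowhere.

\paragraph{Effective theory operators.}
For $B=1$, the mean curvature and the intrinsic curvature of the surfaces $r={\rm const}$ have the perturbations
\begin{equation}
-\frac{H_0'}{2}+\frac{\dot H_1}{A}+\frac{e}{J^2}-\frac{(\mathsf aJ^2)'}{2\mathsf aJ^2}H_2
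\qquad\text{and}\qquad
\frac{\lambda K-LH_0}{J^2}+\frac{2\ddot K}{A},
\end{equation}
respectively. The quadratic operators kept in eq.~(10) of Ref.~\cite{Franciolini} are $H_2^2$ and the products of $H_2$ with these two expressions. They only shift $\Phi$, $\Upsilon$, $\hH$ and $c_6$ in eq.~\eqref{eq:unreduced}.

\section*{Appendix B}

Here we prove Theorem~\ref{th:growth}. We allow $y$ to be complex and write $T(\cdot,\cdot)$ and $W(\cdot,\cdot)$ for the associated Hermitian forms, linear in the second argument. A mode with $\omega^2=z$ is a solution of the constraint and of
\begin{equation}
\label{eq:mode}
W(y_0,y)=z\,T(y_0,y)\qquad\text{for all }y_0\in\cD .
\end{equation}

\paragraph{Step 1: regularity.}
Let $E_u$, $E_w$ and $E_n$ be the Euler--Lagrange derivatives of $W-zT$, computed without the constraint, and put $p=E_w/\lambda$. Since $\lambda\,\delta w=\delta u_s-\vt\,\delta n$, eq.~\eqref{eq:mode} is equivalent to $p_s=E_u$ and $E_n=\vt p$. Here $E_u$ is algebraic in $u$, $w$ and $n$. With $v=w_s-hn$, the other two derivatives are
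\begin{equation}
E_w=-2\lambda(Pv)_s+\dots,\qquad E_n=2L\mu n-2\lambda Phv+\dots,
\end{equation}
where the dots are algebraic in $u$ and $w$. Since $\mu\neq0$, the equation $E_n=\vt p$ determines $n$. Then $(u,w,v,p)$ obey a first order linear system whose coefficients are smooth, even where $\vt=0$. Hence every distributional solution is smooth, and a solution that vanishes on an interval vanishes identically.

\paragraph{Step 2: a norm adapted to $T$.}
Choose a compact interval $I=[s_-,s_+]$ that contains all zeros of $\vt$ in its interior. For $y\in\cD$, define $\eta$ and $U$ on $I$ by
\begin{equation}
\eta_s=n,\qquad \int_I\eta\,\D s=0,\qquad U=u-\vt\eta .
\end{equation}
The constraint becomes $U_s=\lambda w-\vt_s\eta$. For real $y$, eq.~\eqref{eq:wronskian} then gives
\begin{equation}
\lambda w^2+2h\,un=\lambda(w-h\eta)^2+L\kappa\eta^2-2h_sU\eta+\big(h\vt\eta^2+2hU\eta\big)_s .
\end{equation}
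We use this identity on $I$ and eq.~\eqref{eq:Tsquares} outside $I$. The boundary terms combine because $fu^2+h\vt\eta^2+2hU\eta=fU^2$. Thus $T[y]=\|y\|^2+\mathcal R[y]$, where
\begin{subequations}
\begin{align}
\|y\|^2&=\int_{\mathbb R\setminus I}\big(\lambda|\Psi|^2+k|u|^2\big)\D s+\int_I\big(\lambda|w-h\eta|^2+L\kappa|\eta|^2+|U|^2\big)\D s,\\
\mathcal R[y]&=\Big[f|U|^2\Big]_{s_-}^{s_+}-\int_I\big(|U|^2+2h_s\,{\rm Re}\,\bar U\eta\big)\D s .
\end{align}
\end{subequations}
Let $\mathfrak H$ be the Hilbert space obtained by completing $\cD$ in this norm. It has three properties.

First, $\mathcal R$ is continuous along weakly convergent sequences. The norm controls $w$ and $\eta$ in $L^2(I)$, and hence $U$ in $H^1(I)$. Along a weakly convergent sequence, $U$ therefore converges uniformly while $\eta$ converges weakly.

Second, an element of $\mathfrak H$ defines locally square integrable functions $u$, $w$ and a distribution $n$, all depending continuously on it. Here $n=\eta_s$ in the interior of $I$, and $n=(u_s-\lambda w)/\vt$ where $\vt\neq0$. The triple $(u,w,n)$ obeys the constraint and determines the element. For fixed $y_0\in\cD$, the expressions $T(y_0,y)$ and $W(y_0,y)$ are pairings of this triple with test functions. Both are therefore continuous on $\mathfrak H$.

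Third, if $T(y_0,y)=0$ for all $y_0\in\cD$, then $y=0$. Indeed, varying $u_0$ and $n_0$ gives $w_s=hn$ and $\vt w=hu$. Differentiating the second relation and using the constraint gives $(\vt_s-\lambda h)w=h_su$. The two algebraic relations for $(w,u)$ have determinant $L\kappa\neq0$, so $u=w=0$. Then $hn=\vt n=0$. Since $h$ and $\vt$ have no common zero, $n=0$.

\paragraph{Step 3: existence of a normalizable mode.}
Choose an increasing sequence of finite-dimensional subspaces $\cD_j\subset\cD$ whose union is dense in the topology of test functions. By Theorem~\ref{th:nogo}(i), we may include in $\cD_1$ a vector with $T<0$.

We claim that there exist $y_j\in\cD_j$ and numbers $\alpha_j$, $\beta_j$ such that
\begin{equation}
\label{eq:galerkin}
\|y_j\|=1,\quad T[y_j]\leq0,\quad |\alpha_j|^2+|\beta_j|^2=1,\quad \alpha_jW(y_0,y_j)=\beta_jT(y_0,y_j)\ \ \text{for all }y_0\in\cD_j .
\end{equation}
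If $T$ is degenerate on $\cD_j$, take $y_j$ in its kernel and $\alpha_j=0$. Otherwise consider the matrix $T^{-1}W$ on $\cD_j$. If an eigenvector has $T>0$, its $T$-orthogonal complement is invariant and non-degenerate. If all eigenvectors had $T>0$, induction would give a $T$-orthogonal basis of positive vectors. This is impossible, so some eigenvector has $T\leq0$, which proves the claim.

Pass to a subsequence along which $y_j$ converges weakly to some $y\in\mathfrak H$ and $(\alpha_j,\beta_j)\to(\alpha_\infty,\beta_\infty)$. Since $\mathcal R[y_j]\leq-1$, the first property gives $\mathcal R[y]\leq-1$, so $y\neq0$. By the second property and density,
\begin{equation}
\alpha_\infty W(y_0,y)=\beta_\infty T(y_0,y)\qquad\text{for all }y_0\in\cD .
\end{equation}
By the third property, $\alpha_\infty\neq0$. Hence $y$ is a normalizable solution of eq.~\eqref{eq:mode} with $z=\beta_\infty/\alpha_\infty$. It is smooth by Step 1.

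\paragraph{Step 4: $z$ is not positive.}
Write $V=V_0\Psi^2+2V_1\Psi u+V_2u^2$. On a radiative end
\begin{equation}
\begin{gathered}
f=O(s^{-1}),\qquad k=k_\infty s^{-2\nu}\big(1+O(s^{-1})\big),\quad k_\infty>0,\\
V_0=O(s^{-2}),\qquad V_1=O(s^{-2\nu-1}),\qquad V_2=O(s^{-2\nu-2}).
\end{gathered}
\end{equation}
In case (a) this follows by counting powers. In case (b) the two additional powers in $V_1$ and $V_2$ arise because both vanish for the Schwarzschild values~\eqref{eq:Schw}.

Put $\phi=(\sqrt\lambda\,\Psi,\sqrt k\,u)^T$, so that normalizability means $\phi\in L^2$. Apart from the total derivative, the density~\eqref{eq:Wsquares} is
\begin{equation}
\label{eq:farzone}
\phi_s^T\mathsf C\phi_s+2\phi^T\mathsf Q\phi_s+\phi^T\mathsf M\phi,\qquad \mathsf C={\rm diag}(P,\mu/\kappa).
\end{equation}
Here $\mathsf C$ has a positive definite limit, $\mathsf Q=O(s^{-1})$, and $\mathsf C_s$, $\mathsf Q_s$ and $\mathsf M$ are $O(s^{-2})$. The mode equation reads
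\begin{equation}
\label{eq:farmode}
-(\mathsf C\phi_s)_s+(\mathsf Q-\mathsf Q^T)\phi_s+(\mathsf M-\mathsf Q_s^T)\phi=z\phi .
\end{equation}

Suppose that $z>0$. We may then take $\phi$ real. Multiply eq.~\eqref{eq:farmode} by $\phi^T$ times the square of a cutoff with bounded derivative, and integrate by parts. The Cauchy--Schwarz inequality shows that $\phi\in L^2$ implies $\phi_s\in L^2$. Hence $\mathcal E=\phi_s^T\mathsf C\phi_s+z\phi^T\phi$ is integrable on the end. On the other hand,
\begin{equation}
\mathcal E_s=-\phi_s^T\mathsf C_s\phi_s+2\phi_s^T(\mathsf M-\mathsf Q_s^T)\phi,\qquad\text{so}\qquad |\mathcal E_s|\leq\frac{\rm const}{s^2}\,\mathcal E .
\end{equation}
By Step 1, $\mathcal E$ is not identically zero, so it tends to a positive limit. This contradicts its integrability.

Thus either $z\notin[0,\infty)$ and one root $\omega=\pm\sqrt z$ has ${\rm Im}\,\omega>0$, or $z=0$ and $t\,y$ is a solution. This proves part (i).

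\paragraph{Step 5: static modes.}
From now on all perturbations are real.

\begin{lemma}
Under the assumptions of part (i), let $\vt$ have $N$ zeros. Suppose that $V$ is positive definite wherever $\vt\neq0$, and that $W$ is negative definite on an $N$-dimensional subspace $\cD_-\subset\cD$. Then there is no non-zero normalizable mode with $z=0$.
\end{lemma}

\begin{proof}
If an element of $\cD$ has $u=0$ at all zeros of $\vt$, then $\sigma u^2$ is smooth, and eq.~\eqref{eq:Wsquares} gives $W\geq\int V\D s\geq0$. Evaluation of $u$ at these zeros is therefore injective on $\cD_-$, and so it maps $\cD_-$ onto $\mathbb R^N$.

Let $y$ be a normalizable static mode. Choose $y_-\in\cD_-$ such that $y+y_-$ has $u=0$ at the zeros of $\vt$. For large $\Lambda$, define $y_\Lambda$ and $\tilde y_\Lambda$ in $\cD$ by multiplying $\phi$ on the ends by $\chi_\Lambda$ and $\chi_\Lambda^2$, respectively. Eq.~\eqref{eq:mode} gives $W(\tilde y_\Lambda,y)=0$ and $W(y_-,y_\Lambda)=W(y_-,y)=0$. By eq.~\eqref{eq:farzone},
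\begin{equation}
W[y_\Lambda]=W[y_\Lambda]-W(\tilde y_\Lambda,y)=\int(\partial_s\chi_\Lambda)^2\,\phi^T\mathsf C\phi\,\D s\to0 .
\end{equation}
Consequently,
\begin{equation}
\int_{|s|<\Lambda}V(y+y_-)\,\D s\leq W[y_\Lambda+y_-]\to W[y_-]\leq0 .
\end{equation}
So $y+y_-$ has $u=w=0$, and the constraint gives $y=-y_-$. Thus $y$ has compact support, and it vanishes by Step 1.
\end{proof}

\paragraph{Step 6: large $\ell$.}
It remains to check the assumptions of the Lemma. At a zero of $b$, the inequality $b^2\cA>0$ reads $\gamma b_s>\rho\gamma^2/2$. Hence the zero is simple and $\gamma\neq0$ there. Far enough along the ends, neither $b$ nor $\vt$ vanishes for any $L\geq6$. Since $\vt/L=b-2sh/L$, the functions $\vt$ and $b$ have the same finite number $N$ of zeros when $L$ is large.

We first check that $V$ is positive definite. We have $V_0>0$ for large $L$, because $s^2/(P\rho)$ is bounded. The function $(\vt/L)^2\cA_L$ is smooth in $(s,1/L)$ near $1/L=0$, where it equals $b^2\cA$. It is therefore positive on any fixed compact set for large $L$. On the ends,
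\begin{equation}
\frac{\partial\cA_L}{\partial(1/L)}=O(s^{-2\nu-2})
\end{equation}
uniformly for large $L$. This follows by counting powers in case (a), and in case (b) from the additional fact that $\cA_L\equiv0$ for the Schwarzschild values. The assumed lower bound on $\cA$ now gives $\cA_L>0$ on the ends as well.

Finally, we construct $\cD_-$. Near a zero $s_i$ of $b$, put $x=\sqrt L\,(s-s_i)$, and take $u=\hat u(x)$ and $n=\hat n(x)$ with fixed, compactly supported profiles. The constraint gives $\sqrt L\,w\to\hat w=\hat u_x-b_s\,x\hat n$, together with its first derivative in $x$. Hence
\begin{equation}
\frac{W}{\sqrt L}\to\int\D x\left[P(\hat w_x-h\hat n)^2+\mu\hat n^2+\gamma\hat u\hat n+\frac{\hat w^2}{\rho}\right],
\end{equation}
where all background functions are evaluated at $s_i$. Choose an even $\hat n$ with $\gamma\int\hat n\,\D x=1$, and set
\begin{equation}
\hat u(x)=b_s\int_{-\infty}^x\tilde x\,\hat n(\tilde x)\,\D\tilde x-C\chi(x/\Lambda).
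\end{equation}
This profile has compact support, and $\hat w=-C\,\partial_x\chi(x/\Lambda)$. The limit of $W/\sqrt L$ equals ${\rm const}-C+O(C^2/\Lambda)$, which is negative for suitable $C$ and $\Lambda$. For large $L$, the $N$ perturbations built in this way have disjoint supports, so they span the required space $\cD_-$. The Lemma excludes $z=0$, which proves part (ii).

\end{document}
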